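\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Relevance without Locality:\\ Symmetry, Independence and Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much must be assumed to single out relative entropy? The standard
derivations rank distributions by a functional and impose locality, coordinate
invariance and subsystem independence. We show that the functional and the
locality axiom can both be dropped, with no need for continuity. Consider a rule
that returns the prior when nothing is imposed, keeps its choice when told
something that the choice already satisfies, ignores labels, and respects
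independent subsystems. We prove that on arbitrary measurable spaces such a rule
maximizes relative entropy, and that none of the four requirements can be
omitted. The reason is that the selected distribution must be completely
passive. For density matrices the same axioms give the Umegaki entropy on convex
families that contain a faithful state, and this restriction is necessary. As a
consequence, data processing and continuity can be removed from the
Wilming--Gallego--Eisert characterization of quantum relative entropy on
faithful states, leaving unitary invariance and positivity in their place.
\end{abstract}

\section{Introduction}

Why should relevance be measured by relative entropy? In \cite{CatichaQ} Caticha
represents a question by a probability distribution $q$ and argues that its
relevance to a prior question $Q$ is
\begin{equation}
S[q,Q]=-\int dq\,\log\frac{dq}{dQ}. \label{S}
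\end{equation}
The argument descends from Shore and Johnson \cite{SJ} and Skilling
\cite{Skilling}. It supposes that questions are ranked by a real functional,
which is differentiated in the course of the proofs \cite{Caticha04}. Locality
makes the functional an integral, coordinate invariance makes the integrand
depend on a ratio of densities, and subsystem independence produces the
logarithm.

Other treatments shorten this list but keep locality. Vanslette \cite{Vanslette}
and Caticha \cite{Caticha21} dispense with coordinate invariance. Paris and
Vencovsk\'a \cite{PV} and Csisz\'ar \cite{Csiszar91} do not assume a functional,
but they work on finite spaces and assume both continuity and a form of
locality. The recent derivation of Tr\'esor, van de Laar and de Vries
\cite{Tresor} reaches general measurable spaces, and it too requires that
disjoint domains be treated separately.

In this paper we show that locality is a consequence of the other axioms,
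together with its most trivial special case: in the absence of constraints the
prior is selected. No functional, ranking or continuity is assumed. Section 2
sets up the problem. Section 3 proves that the axioms force the method of
maximum relative entropy (ME) (Theorem 1), and that if the rule does come from a
ranking then the ranking follows (\ref{S}) (Theorem 2).

Section 4 treats density matrices (Theorem 3). There the known characterizations
rest on locality \cite{Vanslette} or on monotonicity under all quantum channels.
Wilming, Gallego and Eisert \cite{WGE} assume monotonicity, continuity,
additivity and superadditivity. Longo \cite{Longo} covers all von Neumann
algebras, using monotonicity and semicontinuity. Gour \cite{Gour} avoids
additivity by strengthening monotonicity. Theorem 4 strengthens \cite{WGE} in a
different direction, by assuming neither monotonicity nor continuity. Numerical
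characterizations of this kind were known for entropies without a prior
\cite{AFN,Wilming}.

Our method owes much to earlier ideas. The use of symmetry together with
consistency under shrinking of the options is familiar from Nash \cite{Nash} and
from \cite{PV}. Tikochinsky, Tishby and Levine \cite{TTL} obtained the
exponential form, for discrete problems with given averages, by postulating that
an algorithm commute with passage to the sample average of a repeated
experiment. Sandomirskiy and Tamuz \cite{ST} characterize the Boltzmann
reweighting of distributions on the line by independence. That completely passive
states are Gibbs states or ground states is due to Pusz and Woronowicz \cite{PW}
and Lenard \cite{Lenard}. The new step is to show that the axioms of inference
\emph{imply} complete passivity, and to carry that argument through for an
arbitrary prior, including one that does not commute with the constraints.

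One might object that too much is asked of independence. We use it in the strong
form of \cite{CatichaQ,SJ}, in which correlated distributions are allowed to
compete. If only products compete, the R\'enyi entropies survive \cite{Uffink}.
Jizba and Korbel \cite{JK} have recently analyzed the two forms, starting from
the sum form that locality provides. We take no position on which suits a given
application. Our point is that whoever accepts the strong form needs very little
else.

\section{What is a selection rule?}

A \emph{system} is a measurable space $X$ with a prior probability measure $Q$.
A \emph{question} is a probability measure $q$ that has a density with respect
to $Q$, and $\av{a}_q$ is the mean of $a$ under $q$. A \emph{family} is a
nonempty set of questions, and $\mathcal U$ is the family of all of them. The
reader may take the systems to be all probability spaces or only the finite
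ones. The results hold in either setting.

\head{Definition:} \emph{A selection rule $\Pi$ assigns to certain pairs
$(Q,C)$, consisting of a prior and a family, a member $\Pi(Q,C)$ of the family.
We say that $\Pi$ solves these pairs.}
\medskip

We do not ask that all pairs be solved, because ME itself does not solve them
all. The ME rule solves $(Q,C)$ when $S[\cdot,Q]$ has a finite maximum on $C$
that is attained exactly once.

A \emph{relabeling} is a bijection between spaces that is measurable in both
directions. It acts on priors, questions and families by transport. On a finite
space it just permutes the answers; on a continuum it need not be smooth. For
families $C_1,C_2$ on two systems, $C_1\wedge C_2$ is the family of all joint
questions whose marginals lie in $C_1$ and $C_2$.

The simplest families involve a single expected value. Given a measurable set
$Y$, a measurable function $a:Y\to\mathbb R$ and a number $A$, let
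\begin{equation}
F=\{q:\ q(Y)=1,\ a\in L^1(q),\ \av{a}_q\le A\}. \label{F}
\end{equation}
We call $F$ \emph{elementary}, and we use the same word when $\le$ is replaced
by $=$.

Let $r$ be a question with $S[r,Q]>-\infty$. Put $\ell_r=\log (dr/dQ)$ on the
set $Y_r$ where the density is positive. The \emph{tangent family} at $r$ is the
elementary family
\begin{equation}
F_r=\{q:\ q(Y_r)=1,\ \ell_r\in L^1(q),\ \av{\ell_r}_q\ge\av{\ell_r}_r\},
\end{equation}
and $F_r^{=}$ is its version with equality. Whenever $q(Y_r)=1$ and
$\ell_r\in L^1(q)$,
\begin{equation}
S[q,Q]=S[q,r]-\av{\ell_r}_q. \label{pyth}
\end{equation}
Since $S[q,r]<0$ for $q\ne r$, the question $r$ is the unique maximizer of $S$
on $F_r$.

The families met in practice lie inside the tangent family at their ME solution
$q^*$. There are two standard cases.

\smallskip\noindent (a) Suppose $C$ fixes finitely many expected values
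$\av{a_j}$ and contains a member $q^*\propto\exp(-\sum_j\lambda_ja_j)\,Q$. Then
$C\subseteq F^{=}_{q^*}$ by inspection.

\smallskip\noindent (b) Suppose $C$ is convex, its members have finite entropy,
and $q^*$ maximizes $S$ on $C$. Csisz\'ar's inequality
\cite[Theorem 2.2]{Csiszar75} states that $S[q,Q]\le S[q,q^*]+S[q^*,Q]$ for
$q\in C$. Thus $S[q,q^*]$ is finite, $\ell_{q^*}\in L^1(q)$, and (\ref{pyth})
gives $C\subseteq F_{q^*}$. On a finite space this covers every closed convex
family. If such a family is defined by linear equalities, the segment from $q$
to $q^*$ can be prolonged beyond $q^*$ within $C$, so $C\subseteq F^{=}_{q^*}$.

\section{Entropy without locality}

\subsection{The axioms and their consequences}

Axioms 1--3 are numbered to match those of \cite{CatichaQ}. Axiom 0 replaces the
assumption of a ranking. In each axiom it is part of the statement that the pair
on the left of the equation is solved.

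\head{Axiom 0: Consistency.} \emph{A constraint that is already satisfied
changes nothing.} If $(Q,C)$ and $(Q,C')$ are solved and $\Pi(Q,C)\in C'$, then
$\Pi(Q,C\cap C')=\Pi(Q,C)$. This is the obstinacy principle of \cite{PV}. It
holds automatically for a rule that picks the top of a ranking.

\head{Axiom 1: No constraints.} \emph{The prior is the question most relevant to
itself.} That is, $\Pi(Q,\mathcal U)=Q$. This is all that we keep of locality.

\head{Axiom 2: Invariance.} \emph{Labels do not matter.} If $(Q,C)$ is solved
and $W$ is a relabeling, then $\Pi(WQ,WC)=W\,\Pi(Q,C)$.

\head{Axiom 3: Subsystem independence.} \emph{Unrelated problems may be solved
together.} If $(Q_1,C_1)$ and $(Q_2,C_2)$ are solved, then
\begin{equation}
\Pi(Q_1\otimes Q_2,\,C_1\wedge C_2)=\Pi(Q_1,C_1)\otimes\Pi(Q_2,C_2).
\end{equation}

The ME rule obeys all four. For Axiom 3 recall that
$S[q,Q_1\otimes Q_2]\le S[q_1,Q_1]+S[q_2,Q_2]$ for a joint question with
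marginals $q_1,q_2$, and that when the right side is finite equality holds only
for $q=q_1\otimes q_2$. Our main result is the converse.

\head{Theorem 1.} \emph{Let $\Pi$ obey Axioms 0--3.}

\noindent\emph{(i) If $\Pi$ solves an elementary family, it selects the unique
maximizer of $S$ on that family.}

\noindent\emph{(ii) Let $q^*\in C$ have finite entropy. If
$C\subseteq F_{q^*}$ and $\Pi$ solves both families, then $\Pi(Q,C)=q^*$. The
same holds with $F^{=}_{q^*}$ in place of $F_{q^*}$.}

\noindent\emph{In particular, on finite systems ME is the only rule on the
closed convex families that obeys the axioms. It is also the only such rule on
the families defined by linear equalities.}
\medskip

So a rule that is willing to answer problems with one constraint has no freedom
in cases (a) and (b).

A \emph{ranking} is a complete and transitive relation $\succeq$ on the
questions of each system, with strict part $\succ$. We say that $\Pi$
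\emph{comes from} the ranking if its selection is always strictly above every
other member of the family, and if it solves $\{q,q'\}$ whenever $q\succ q'$.

\head{Theorem 2.} \emph{Let $\Pi$ obey Axioms 0--3, solve every $F_r$, and come
from a ranking. If $S[q,Q]>S[q',Q]>-\infty$ and $S[q',q]>-\infty$, then
$q\succ q'$.}
\medskip

On a finite space the condition $S[q',q]>-\infty$ says that the support of $q$
contains that of $q'$. It cannot be dropped. The functional
$S[q,Q]+\log Q(\mathrm{supp}\,q)$ is additive on products, is strictly lowered
by correlations, and has the same maximizers as $S$ on closed convex families.
Its ranking therefore meets every other hypothesis. The extra term is a relative
version of the Hartley entropy that appears in \cite{AFN}.

\subsection{The selected question is passive}

An \emph{exchange} is a relabeling of a system onto itself that preserves the
prior and is its own inverse.

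\head{Lemma 1.} \emph{If $u=\Pi(Q,C)$, $W$ is an exchange, and $Wu\in C$, then
$Wu=u$.}

\pf By Axiom 2 the family $WC$ is solved, and it contains $W(Wu)=u$. By Axiom 0,
$\Pi(Q,C\cap WC)=u$. This last pair is unchanged by $W$, so Axiom 2 gives
$Wu=u$. \eop

Now let $F$ be elementary and $p=\Pi(Q,F)$. An \emph{assembly} consists of $n$
copies of the system, each constrained by $F$, together with a \emph{blank}: a
system with some prior $R$ and no constraints. By Axioms 1 and 3 the selected
question of the assembly is $u=p^{\otimes n}\otimes R$. Call an exchange $W$ of
the assembly \emph{admissible} if the $n$ marginals $p_1',\dots,p_n'$ of $Wu$
are carried by $Y$ and $a$ is integrable under each. For such $W$ put
\begin{equation}
\Delta(W)=\sum_{i=1}^n\left(\av{a}_{p_i'}-\av{a}_p\right).
\end{equation}

\head{Lemma 2.} \emph{(i) If $F$ is defined by an inequality, then
$\Delta(W)\ge0$ for every admissible exchange of every assembly. If $F$ is
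defined by an equality, the same is true after possibly replacing $(a,A)$ by
$(-a,-A)$.}

\noindent\emph{(ii) If $n=1$, $W$ is admissible, and either $\av{a}_p<A$ or
$\Delta(W)=0$, then $Wu=u$.}

\pf Exchanges $W_1,\dots,W_m$ of one assembly can be \emph{mixed} with any
positive weights $w_j$ that sum to one. Add to the blank a die with prior
$(w_1,\dots,w_m)$, and apply $W_j$ when the die shows $j$. The result is an
exchange. The marginals that it produces are the weighted averages of those
produced by the $W_j$, and it fixes the selected question only if each $W_j$
fixes $u$.

(i) Mix, with equal weights, the conjugates of $W$ by the $n$ cyclic shifts of
the copies. The resulting exchange changes each of the $n$ means by
$\Delta(W)/n$. If $F$ is defined by an inequality and $\Delta(W)<0$, it moves
the selected question to a different member of the family, against Lemma 1.

If $F$ is defined by an equality, suppose that $\Delta(W)<0<\Delta(W')$. Regard
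$W$ and $W'$ as acting on one larger assembly, symmetrize each as above, and mix
the two with weights that make the changes cancel. All the constraints still
hold, so by Lemma 1 both exchanges fix the selected question. This is
impossible, since each changes a mean.

(ii) Mix $W$ with the identity, giving $W$ a small weight. The constraint still
holds, and Lemma 1 applies. \eop

If $a$ is read as an energy, part (i) says that no work can be extracted from
any number of copies of $p$, even with the help of a blank. The next lemma is
the combinatorial core of the classical results on passivity \cite{PW,Lenard}.

\head{Lemma 3.} \emph{Let $\Lambda\subseteq[0,\infty)\times\mathbb R$. Suppose
that any two finite lists $(f_i,E_i)$ and $(f_i',E_i')$ of points of $\Lambda$,
of the same length, satisfy}
\begin{equation}
\prod_i f_i>\prod_i f_i'\quad\Longrightarrow\quad\sum_iE_i\le\sum_iE_i'.
\label{order}
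\end{equation}
\emph{Then either every point with $f>0$ minimizes $E$ over $\Lambda$, or there
are $c>0$ and $\beta\ge0$ such that $f=c\,e^{-\beta E}$ on $\Lambda$.}

\pf If the first alternative fails, there are points $(f_0,E_0)$ and $(f_1,E_1)$
with $f_0>0$ and $E_1<E_0$. By (\ref{order}), $f_1\ge f_0$. There is no point
$(0,E_2)$ in $\Lambda$, for otherwise (\ref{order}) would give
$nE_0\le(n-1)E_1+E_2$ for all $n$.

Consider the additive group generated by the differences of the points
$(\log f,E)$. By (\ref{order}) it misses the open positive quadrant. Two
linearly independent differences would generate a lattice, and every lattice
meets that quadrant. Hence all the points lie on the line through
$(\log f_0,E_0)$ and $(\log f_1,E_1)$, which is the second alternative. \eop

\subsection{Proof of Theorem 1}

Let $p=\Pi(Q,F)$ and $f=dp/dQ$, with the sign of $a$ chosen as in Lemma 2. Take
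as the blank $n$ further copies of $(X,Q)$, and write points of the assembly as
$(x,y)\in X^n\times X^n$. Put $f_n(x)=\prod_if(x_i)$ and $a_n(x)=\sum_ia(x_i)$.
The density of $u$ with respect to $Q^{\otimes2n}$ is $f_n(x)$.

Let $Y_M$ be the part of $Y$ where $|a|\le M$. Let
$B\subseteq Y_M^n\times Y_M^n$ be a measurable set that is disjoint from its
transpose. Define $W_B$ to interchange $x$ and $y$ on $B$ and on its transpose,
and to do nothing elsewhere. This is an admissible exchange, and
\begin{equation}
\Delta(W_B)=-\int_B dQ^{\otimes2n}\,[f_n(x)-f_n(y)]\,[a_n(x)-a_n(y)].
\end{equation}
Choose for $B$ the set where both brackets are positive. By Lemma 2(i) it is a
null set. Letting $M\to\infty$, we find that $f_n(x)>f_n(y)$ implies
$a_n(x)\le a_n(y)$ for almost all $(x,y)\in Y^n\times Y^n$.

Let $\Lambda$ be the support of the distribution of $(f,a)$ under $Q(\cdot|Y)$.
A violation of (\ref{order}) consists of two strict inequalities, so it would
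persist on a product of neighborhoods, which has positive measure. Lemma 3
therefore applies. Either $f=c\,e^{-\beta a}$ almost everywhere on $Y$, with
$\beta\ge0$, or $p$ is carried by the set $Y_0\subseteq Y$ on which $a$ equals
its essential infimum over $Y$. Three cases remain.

Suppose first that $\av{a}_p<A$. Take $n=1$ and
$B=\{(x,y)\in Y_M^2:f(x)>f(y)\}$. By Lemma 2(ii), $W_Bu=u$. On $B$ these two
measures have the densities $f(y)$ and $f(x)$, so $B$ is null. Thus $f$ is
almost everywhere constant on $Y$, and $p=Q(\cdot|Y)$. This is the unique
maximizer of $S$ among all questions carried by $Y$.

Suppose next that $\av{a}_p=A$ and $f=c\,e^{-\beta a}$. Then $p$ has finite
entropy and $F\subseteq F_p$, so $p$ is the unique maximizer on $F$.

Suppose finally that $\av{a}_p=A$ and $p(Y_0)=1$. Then $F$ consists of all
questions carried by $Y_0$. Repeat the first case with $Y_0$ in place of $Y_M$.
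Now $\Delta(W_B)=0$, so Lemma 2(ii) again applies and gives $p=Q(\cdot|Y_0)$,
the unique maximizer. This proves (i).

For (ii), part (i) gives $\Pi(Q,F_{q^*})=q^*\in C$. Since $F_{q^*}\cap C=C$,
Axiom 0 gives $\Pi(Q,C)=q^*$. The argument for $F^{=}_{q^*}$ is the same. The
last assertions follow from case (b) of section 2. \eop

\subsection{Proof of Theorem 2}

By Theorem 1, $\Pi(Q,F_r)=r$, so $r$ is strictly above every other member of
$F_r$. Axiom 2, applied to families with two members, shows that $\succ$ is
preserved by relabelings. We first rule out $q'\succ q$.

Let $r_k=q+k\delta$ for $0\le k\le N$, where $\delta=(q'-q)/N$. Each $r_k$ has
finite entropy, by concavity, and $Y_{r_k}=Y_q$ up to null sets for $k<N$. For
such $k$ the function $\ell_{r_k}$ is integrable under both $q$ and $q'$. When
$k=0$ this follows from the finiteness of $S[q,Q]$, $S[q',Q]$ and $S[q',q]$.
When $k>0$ it follows from $q,q'\le Nr_k$.

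For $0<k<N$ we have $\delta=r_k-r_{k-1}$, and (\ref{pyth}) gives
$\int\ell_{r_k}d\delta\ge S[r_{k-1},Q]-S[r_k,Q]$. Hence
\begin{equation}
\sum_{k=0}^{N-1}\int\ell_{r_k}\,d\delta\ \ge\
\frac{\av{\ell_q}_{q'}-\av{\ell_q}_q}{N}+S[q,Q]-S[r_{N-1},Q]. \label{sum}
\end{equation}
As $N\to\infty$, $r_{N-1}\to q'$ in total variation, and $S$ is upper
semicontinuous. So (\ref{sum}) is positive for large $N$.

Put $s=r_1\otimes\dots\otimes r_{N-1}$. Since also $\delta=r_{k+1}-r_k$, the
positivity of (\ref{sum}) says that $s\otimes q'$ belongs to the tangent family
at $q\otimes s$. Therefore $q\otimes s\succ s\otimes q'$.

Now suppose $q'\succ q$. By Axiom 3 the rule selects $q'\otimes s$ from
$\{q,q'\}\wedge F_{r_1}\wedge\dots\wedge F_{r_{N-1}}$. Thus
\[
q'\otimes s\ \succ\ q\otimes s\ \succ\ s\otimes q'=\Gamma(q'\otimes s),
\]
where $\Gamma$ is the cyclic shift of the $N$ factors. Applying $\Gamma$
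repeatedly gives a cycle of strict preferences, because $\Gamma^N$ is the
identity. This contradicts transitivity, so $q\succeq q'$.

It remains to exclude a tie. Since $q'\ne q$ has a density with respect to $q$,
there is a set whose $q$-probability is strictly between 0 and 1. So there is a
bounded $\phi$, not $q$-almost everywhere zero, with $\av{\phi}_q=0$. Changing
its sign if necessary, we may assume $\av{\phi\,\ell_q}_q\ge0$. For small
$\epsilon>0$ the question $q''=(1+\epsilon\phi)q$ lies in $F_q$, and the pair
$q'',q'$ satisfies the hypotheses of the theorem. Hence $q\succ q''\succeq q'$.
\eop

\subsection{No axiom can be omitted}

Each of the following rules, on the closed convex families of finite systems,
differs from ME and obeys all the axioms but one.

\emph{Without Axiom 0.} Let $q^*$ be the ME solution in $C$. Consider the space
of functions on its support whose mean vanishes throughout $C$. Let $\{e_j\}$ be
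an orthonormal basis of this space in $L^2(q^*)$, and put $g=\sum_je_j^2$. Apply
ME with the prior proportional to $e^gQ$. For $\mathcal U$ we have $g=0$. For
$C_1\wedge C_2$ the space is the orthogonal sum of the spaces of $C_1$ and
$C_2$, so $g=g_1+g_2$ and Axiom 3 holds. With a uniform prior on $\{-1,0,1\}$
and the constraint $\av{x}=0$ we get $g=3x^2/2$, and the selection is not
uniform.

\emph{Without Axiom 1.} Apply ME with the prior proportional to $Q(x)^2$.

\emph{Without Axiom 2.} When the answers are presented as tuples, maximize
$S[q,Q]+\sum_iS[q_i,Q_i]$, the sum being over the marginals of the coordinates.
This differs from ME for two fair coins under the constraint $q(0,0)=1/2$.

\emph{Without Axiom 3.} Minimize $\sum_xq(x)^2/Q(x)$.

\section{Relevance in quantum statistical physics}

Let a system now be a finite-dimensional Hilbert space with a faithful (that is,
invertible) density matrix $\sigma$ as its prior. Questions are density
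matrices, relabelings are unitary maps, and $C_1\wedge C_2$ constrains the
reduced states. The elementary families are $\{\rho:\Tr\rho h\le A\}$ and
$\{\rho:\Tr\rho h=A\}$, with $h$ Hermitian. Axioms 0--3 keep their form. They
are obeyed by maximization of the Umegaki entropy
\begin{equation}
S[\rho,\sigma]=-\Tr\rho\,(\log\rho-\log\sigma).
\end{equation}

\head{Theorem 3.} \emph{Let $\Pi$ obey Axioms 0--3 and solve every family
$\{\Tr\rho h\le A\}$ that contains a faithful state. If $\Pi$ solves a closed
convex family $C$ that contains a faithful state, then $\Pi(\sigma,C)$ is the
maximizer of $S[\cdot,\sigma]$ on $C$. The same holds with the families
$\{\Tr\rho h=A\}$ when $C$ is defined by linear equalities.}

\head{Theorem 4.} \emph{Let $D(\rho\|\sigma)$ be a real function of pairs of
faithful density matrices, defined in every finite dimension. Suppose that}

\noindent\emph{(i) $D(U\rho U^*\|U\sigma U^*)=D(\rho\|\sigma)$ for unitary $U$;}

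\noindent\emph{(ii) $D(\rho_{12}\|\sigma_1\otimes\sigma_2)\ge
D(\rho_1\|\sigma_1)+D(\rho_2\|\sigma_2)$, with equality when
$\rho_{12}=\rho_1\otimes\rho_2$;}

\noindent\emph{(iii) $D(\rho\|\sigma)\ge0=D(\sigma\|\sigma)$.}

\noindent\emph{Then $D=-\gamma S$ for a constant $\gamma\ge0$.}
\medskip

The hypotheses of \cite{WGE} imply (i)--(iii). Their continuity assumption is
thus needed only to extend the conclusion to singular $\rho$.

The faithful state in Theorem 3 cannot be dispensed with. For a closed convex
$C$, let $P$ be the smallest projection that supports all its members, and
maximize $S[\rho,P\sigma P/\Tr P\sigma]$ on the range of $P$. The maximizer has
support exactly $P$, which gives Axiom 0. The projection of $C_1\wedge C_2$ is
$P_1\otimes P_2$, which gives Axiom 3. Axioms 1 and 2 are clear. When $C$
consists of all states supported in $P$, this rule is L\"uders conditioning,
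whereas ME selects a multiple of $\exp(P\log\sigma\,P)$ on the range of $P$. The
two can differ. Let $\sigma$ be diagonal with $\sigma_2\neq\sigma_3$, and let
$P$ project on the span of $|1\rangle$ and $|2\rangle+|3\rangle$. The weights
are then in the ratio $\sigma_1:(\sigma_2+\sigma_3)/2$ for one rule and
$\sigma_1:\sqrt{\sigma_2\sigma_3}$ for the other.

\subsection{Passivity with a noncommuting prior}

An exchange is now a Hermitian unitary that commutes with the prior. Lemmas 1
and 2 hold with the same proofs, a die being a system with a diagonal prior. All
exchanges are admissible.

The difficulty is that exchanges are too few. If a state commutes with the
prior, then so does its image under any exchange, and the part of the constraint
that does not commute with the prior goes unnoticed. The remedy is to attach a
clock. Phase references play this role in quantum thermodynamics \cite{Aberg},
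most recently in the extension by Shiraishi and Takagi \cite{Shiraishi} of
M\"uller's theorem on correlated catalysts \cite{Mueller}. Complete passivity
under a symmetry that commutes with the energy was classified in \cite{MKS}. The
argument below uses none of these theorems.

Given $\sigma$ on $\mathbb C^d$ with eigenbasis $\{|j\rangle\}$, consider
$\mathbb C^d\otimes\mathbb C^d\otimes\mathbb C^2$ with the prior
\[
\tau=\sigma\otimes\sigma',\qquad \sigma'=\sigma\otimes\tfrac12\mathbf 1 .
\]
The second factor is the \emph{clock} and the third is the \emph{qubit}. Call a
state $\omega$ \emph{equipped} if its reduced state on the clock has no zero
matrix element in the basis $\{|j\rangle\}$, and the probabilities of
$|0\rangle$ and $|1\rangle$ on the qubit satisfy $w_0>w_1$. An equipped state
differs from $\tau$.

In the next lemma an assembly consists of some copies in the state $\omega$ and
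some blank copies in the state $\tau$, all with prior $\tau$. We write $T$ for
its prior, $\Omega$ for its state, $\av{\cdot}$ for the mean in $\Omega$, and
$H$ for the sum of $h$ over the copies that are not blank. For a unitary $U$ put
$\Delta(U)=\av{U^*HU}-\av{H}$.

\head{Lemma 4.} \emph{Let $\omega$ be equipped and $h$ Hermitian. Suppose that
$\Delta(W)\ge0$ for every exchange of every assembly. Then either $\omega$ is
supported in the lowest eigenspace of $h$, or
$\omega\propto\exp(\log\tau-\beta h)$ for some $\beta\ge0$.}

\pf Say that an operator $z$ has \emph{frequency} $\mu$ if $[\log T,z]=\mu z$.
Frequencies add under tensor products and change sign under adjoints. They all
lie in the additive group $\mathcal G$ generated by the differences of the
eigenvalues of $\log\sigma$. Every operator $B$ is a finite sum $\sum_\mu B_\mu$
of operators of definite frequency.

\emph{Step 1: from exchanges to unitaries.} Let $U$ be a unitary of frequency
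zero on an assembly. Take $N$ copies of this assembly and $m$ more copies of
$\omega$. Let $V=(|1\rangle\langle0|)^{\otimes m}$ act on the qubits of the
latter. It has frequency zero, and
\[
W=V\otimes U^{\otimes N}+V^*\otimes(U^*)^{\otimes N}
+(\mathbf 1-V^*V-VV^*)\otimes\mathbf 1
\]
is an exchange. The $m$ extra copies contribute at most $2m\|h\|$ to
$\Delta(W)$, so
\[
0\le\Delta(W)\le N\left[w_0^m\Delta(U)+w_1^m\Delta(U^*)\right]+2m\|h\|.
\]
Divide by $Nw_0^m$, let $N\to\infty$, and then let $m\to\infty$. This gives
$\Delta(U)\ge0$. Now take $U=e^{itG}$, with $G$ Hermitian of frequency zero, and
expand to second order in $t$:
\begin{equation}
\av{[H,G]}=0,\qquad\av{[G,[H,G]]}\ge0. \label{var}
\end{equation}
By linearity the first relation holds for every operator of frequency zero.

\emph{Step 2: the cost of a frequency.} A \emph{probe} is an operator $z$ of
definite frequency, on some assembly, with $\av{z}=1$. Since $\omega$ is
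equipped, each $|j\rangle\langle j'|$ on the clock is a multiple of a probe.
Taking tensor products, we obtain probes of every frequency in $\mathcal G$. Put
$\kappa(z)=\av{[H,z]}$. Then
\[
\kappa(z\otimes z')=\kappa(z)+\kappa(z'),\qquad
\kappa(z^*)=-\overline{\kappa(z)}.
\]
If $z$ and $z'$ have the same frequency, then $z\otimes z'^*$ has frequency
zero, and (\ref{var}) gives $\kappa(z)=\overline{\kappa(z')}$. It follows that
$\kappa$ is real and depends only on the frequency. We may thus regard it as an
additive function $\kappa:\mathcal G\to\mathbb R$.

Choose an eigenvalue $e$ of $\log\tau$ and define the Hermitian operator
$k=\kappa(\log\tau-e)$ by applying $\kappa$ to the eigenvalues. On an assembly
let $K$ be the sum of $k$ over all copies, blank or not. Additivity of $\kappa$
gives $[K,B_\mu]=\kappa(\mu)B_\mu$.

\emph{Step 3: removing the restriction on the frequency.} Let $B=\sum_\mu B_\mu$
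be any Hermitian operator on an assembly. For each positive frequency that
occurs in $B$ choose a probe $z_\mu$, all on one auxiliary assembly with
observable $H'$. Put $z_{-\mu}=z_\mu^*$ and $z_0=\mathbf 1$. Take $N$ copies of
the auxiliary assembly, and write $M(y)$ for the average of an operator $y$ over
these copies. The operator
\[
G=\sum_\mu B_\mu\otimes M(z_{-\mu})
\]
is Hermitian of frequency zero. Its commutator with the total observable is
\[
\sum_\mu\left([H,B_\mu]\otimes M(z_{-\mu})
+B_\mu\otimes M([H',z_{-\mu}])\right).
\]
Because the copies are independent, $\av{M(y)}=\av{y}$ and
$\av{M(y)M(y')}=\av{y}\av{y'}+O(1/N)$. So in the limit $N\to\infty$ we may, in
(\ref{var}), replace $M(z_{-\mu})$ by 1 and $M([H',z_{-\mu}])$ by
$-\kappa(\mu)$. The result is
\begin{equation}
\av{[H-K,B]}=0,\qquad\av{[B,[H-K,B]]}\ge0 \label{var2}
\end{equation}
for every Hermitian $B$.

\emph{Step 4: the Gibbs form.} The first relation in (\ref{var2}) says that
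$H-K$ commutes with $\Omega$. In particular $\omega\otimes\tau$ commutes with
\[
\widetilde H=(h-k)\otimes\mathbf 1-\mathbf 1\otimes k .
\]
Choose a common eigenbasis, and let $\Lambda$ be the set of the corresponding
pairs of eigenvalues. On $n$ copies of this assembly take two distinct product
eigenvectors $|x\rangle$ and $|y\rangle$, with eigenvalues $\Omega_x,\Omega_y$
for $\Omega$ and $E_x,E_y$ for $H-K$. With
$B=|x\rangle\langle y|+|y\rangle\langle x|$, the second relation in (\ref{var2})
reads
\[
2(\Omega_x-\Omega_y)(E_y-E_x)\ge0 .
\]
This is (\ref{order}), so Lemma 3 applies.

In its first alternative $\omega\otimes\tau$ is supported in the lowest
eigenspace of $\widetilde H$. As $\tau$ is faithful, $k$ is then a scalar, and
$\omega$ is supported in the lowest eigenspace of $h$. In its second alternative
$\omega\propto e^{-\beta(h-k)}$ and $\tau\propto e^{\beta k}$. Eliminating
$\beta k$ gives $\log\omega=\log\tau-\beta h+\mathrm{const}$. \eop

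\subsection{Proof of Theorem 3}

We give the proof for inequalities. For the second assertion, define every
family below by an equality instead.

The maximizer $\rho^*$ of $S$ on $C$ is faithful, because $S$ has slope
$+\infty$ at a singular state in the direction of a faithful one. Put
$a=\log\sigma-\log\rho^*$. Differentiating $S$ at $\rho^*$ shows that
$\Tr\rho a\le\Tr\rho^*a$ on $C$, with equality when $C$ is defined by linear
equalities.

On the clock and the qubit let
\[
|\psi\rangle=d^{-1/2}\sum_j|j\rangle\otimes|0\rangle,\qquad
b=L(\mathbf 1-|\psi\rangle\langle\psi|),\qquad
\chi\propto\exp(\log\sigma'-b),
\]
where $L>0$ will be large. The state $\chi$ maximizes
$S[\rho,\sigma']-\Tr\rho b$. Comparing it with $|\psi\rangle\langle\psi|$ gives
$\Tr\chi b\le L_0$, where $L_0=-\langle\psi|\log\sigma'|\psi\rangle$ does not
depend on $L$. Now put
\[
h=a\otimes\mathbf 1+\mathbf 1\otimes b,\qquad
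\omega^*=\rho^*\otimes\chi\propto\exp(\log\tau-h),\qquad
F=\{\omega:\Tr\omega h\le A\},
\]
with $A=\Tr\omega^*h$. Every state in $F$ gives $|\psi\rangle$ probability at
least $1-(L_0+2\|a\|)/L$. We fix $L$ so large that every state in $F$ is
equipped.

Let $\omega=\Pi(\tau,F)$. If $\Tr\omega h<A$, then Lemma 2(ii), applied to the
swap with a blank copy, would give $\omega=\tau$. Hence $\Tr\omega h=A$. Since
$\omega^*\ne\tau$, the operator $h$ is not a scalar. Since $\omega^*$ is
faithful, $A$ lies strictly between the extreme eigenvalues of $h$. So $\omega$
is supported in neither extreme eigenspace, and Lemmas 2(i) and 4 give
$\omega\propto\exp(\log\tau-\beta h)$. Here $\beta\ge0$, except that the sign is
free when $F$ is defined by an equality. The identity
\[
S[\rho,\tau]=S[\rho,\omega]-\Tr\rho\,(\log\omega-\log\tau)
\]
now shows that $\omega$ is the unique maximizer of $S$ on $F$. The same is true
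of $\omega^*$. Therefore $\Pi(\tau,F)=\omega^*$.

Finally let $C'=\{\rho:\Tr\rho b\le\Tr\chi b\}$, which is solved because it
contains $\chi$. By Axiom 3 the family $C\wedge C'$ is solved. It is contained
in $F$ and contains $\omega^*$. Axioms 0 and 3 then give
\[
\Pi(\sigma,C)\otimes\Pi(\sigma',C')=\Pi(\tau,C\wedge C')=\rho^*\otimes\chi ,
\]
so $\Pi(\sigma,C)=\rho^*$. \eop

\subsection{Proof of Theorem 4}

Take faithful states $\rho_1,\dots,\rho_n$ with a common prior $\sigma$, and a
blank whose state equals its prior. Apply a unitary that commutes with the total
prior. By (i)--(iii) the new reduced states satisfy
\begin{equation}
\sum_iD(\rho_i'\|\sigma)\le\sum_iD(\rho_i\|\sigma). \label{mono}
\end{equation}
In particular, swap two copies with probability $w$, using a die. The case
$w=1/2$ shows that $D(\cdot\|\sigma)$ is midpoint convex. The general case,
together with (iii), shows that it is bounded above on every segment. A midpoint
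convex function that is bounded above on an open interval is convex there
\cite{BD}. So $D(\cdot\|\sigma)$ is convex on the open set of faithful states.
It therefore has a subgradient at every point and is differentiable almost
everywhere.

Fix $\sigma$, with $d\ge2$; the case $d=1$ is trivial. Choose a faithful state
$\chi$ of the clock and the qubit at which $D(\cdot\|\sigma')$ is
differentiable, and such that the states $\rho\otimes\chi$ are equipped. This is
possible because the second condition is open.

For a faithful $\rho$ let $-h$ be a subgradient of $D(\cdot\|\tau)$ at
$\omega=\rho\otimes\chi$. For any exchange $W$ of an assembly, (\ref{mono})
gives
\[
0\ge\sum_i\left[D(\omega_i'\|\tau)-D(\omega\|\tau)\right]\ge-\Delta(W).
\]
Thus Lemma 4 applies. Since $\omega$ is faithful and differs from $\tau$, either
$h$ is a scalar or $\beta>0$. In both cases
\[
-h=\gamma\,(\log\omega-\log\tau)+\mathrm{const},\qquad\gamma\ge0 .
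\]

Vary one factor of $\rho\otimes\chi$ at a time and use additivity. We find that
$\gamma(\log\rho-\log\sigma)$ is a subgradient of $D(\cdot\|\sigma)$ at $\rho$,
and that $\gamma(\log\chi-\log\sigma')$ is the gradient of $D(\cdot\|\sigma')$
at $\chi$. As $\chi\ne\sigma'$, the second fact determines $\gamma$
independently of $\rho$. Call it $\gamma_\sigma$. The first fact, integrated
along the segment from $\sigma$ to $\rho$, gives
$D(\rho\|\sigma)=-\gamma_\sigma S[\rho,\sigma]$. Applying additivity to
$\rho_1\otimes\sigma_2$ and to $\sigma_1\otimes\rho_2$ gives
$\gamma_{\sigma_1}=\gamma_{\sigma_1\otimes\sigma_2}=\gamma_{\sigma_2}$, so the
constant does not depend on the prior. \eop

\section{Conclusion}

We asked how much must be assumed to arrive at relative entropy. Given
consistency and the return of the prior when nothing is imposed, symmetry and
independence are enough. They make the selected question completely passive, and
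passivity makes it exponential. Locality and the variational principle then
follow as properties of the resulting rule.

The quantum theorem marks the limit of the argument. On families that contain a
faithful state the axioms leave no freedom. On the other families they admit at
least two rules, ME and an extension of L\"uders conditioning. We have not
classified the possibilities there, nor treated quantum systems of infinite
dimension. Both problems remain open.

\end{document}
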